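\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\upcite}[1]{$^{\text{\cite{#1}}}$}
\begin{document}

\begin{center}
{\Large\bf Binary Nonlinearization of Matrix AKNS Spectral Problem under Symmetry Constraints of All Orders:\\ Integrability and Kolmogorov Non-degeneracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $m\times m$ AKNS spectral problem is nonlinearized under binary symmetry constraints of arbitrary, possibly mixed, orders and with arbitrary integration constants. Polynomial canonical variables, Lax representations, $r$-matrices and a complete set of integrals of motion are given. The constrained systems are then proved to satisfy Kolmogorov's non-degeneracy condition, in all their action variables and for all values of the parameters, apart from one elementary case which is settled explicitly. Outside this case, a polynomial in the integrals is non-degenerate exactly when it is not a polynomial in the generators of the linear torus symmetry. The KAM theorem therefore applies to the focusing real forms.
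\end{abstract}

\section{Introduction}

A symmetry constraint ties the potential of a Lax pair to finitely many eigenfunctions, and so reduces a soliton equation to commuting finite-dimensional systems. This idea underlies the nonlinearization method\upcite{Cao} and its binary version\upcite{MS,MFO}, whose explicit (Bargmann) constraints have been worked out for multicomponent AKNS and $N$-wave equations\upcite{MZ1,MZ2}. Li and Ma\upcite{LM} studied the implicit constraints of the $2\times2$ AKNS problem and proved Liouville integrability for the orders $n\le4$. They asked for canonical variables when $n>4$ is even, and for extensions to non-zero boundary conditions and to larger matrices. Zeng\upcite{Zeng} then separated variables in high-order binary flows with $2\times2$ Lax matrices. General tools for these questions are also available. They include the loop algebra description of the hierarchy\upcite{FNR}, canonical coordinates for its $2\times2$ Lax matrices\upcite{CS}, triangular coordinates on coadjoint orbits\upcite{HY}, and the theory of spectral curves\upcite{Beau,AHH,Gav}.

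However, Liouville integrability gives no information on the frequencies. It does not tell whether a constrained flow has further integrals, or whether its tori survive a perturbation. Both points are settled by Kolmogorov's condition, namely that the Hessian of the Hamiltonian in the action variables is invertible. This condition is known for particular systems, such as the spherical pendulum\upcite{Hor}, and near suitable hyperbolic singular fibres\upcite{Kno,Zung}. Related non-degeneracy theorems hold for hyperelliptic finite-gap solutions\upcite{Kri83,Bik}. We know of no such result for the binary constrained flows of general order. Their spectral curves are in general not hyperelliptic when $m>2$. Moreover, with $N$ eigenfunctions, $N+m-1$ of the actions generate a linear torus symmetry and have no conjugate cycles on the curve, and the Hessian has to be controlled in these directions too.

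Our main result, Theorem 3, decides Kolmogorov's condition for the constrained flows of every order, every matrix size and every parameter value. It shows in particular that all the systems of ref.\upcite{LM} are non-degenerate. Section 2 constructs the canonical variables, following the triangular decomposition of ref.\upcite{HY}. Section 3 gives the Lax representations and the $r$-matrix, and Section 4 proves Liouville integrability. These three sections answer the questions of Li and Ma by adapting known tools. We give the proofs because they are needed without any genericity assumption. Section 5 proves the non-degeneracy theorem and applies it to the real forms. Some remarks close the paper.

\section{The Hamiltonian structures}

Fix $m\ge2$, $N\ge1$, a matrix $J=\diag(J_1,\dots,J_m)$ with distinct entries, and distinct numbers $\lambda_1,\dots,\lambda_N$. All quantities are complex unless otherwise stated, and no boundary condition is imposed. We take $N$ copies of the spectral problem and its adjoint,
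\begin{equation}\label{sp}
\phi_{j,x}=U(\lambda_j)\phi_j,\qquad \psi_{j,x}=-U(\lambda_j)^T\psi_j,\qquad U(\lambda)=\lambda J+u,
\end{equation}
where $\phi_j,\psi_j\in\C^m$ and the matrix $u$ has zero diagonal. Put $R_j=\phi_j\psi_j^T$.

For a Laurent series $A$ in $\lambda^{-1}$, let $A_+$ be its polynomial part, $A_-=A-A_+$, and $\res A$ the coefficient of $\lambda^{-1}$. Write $\langle A,B\rangle=\res\tr AB$. Let $\mathcal G$ be the group of formal matrix series $I+O(\lambda^{-1})$.

Comparing powers of $\lambda$ gives a unique $T=I+T_1\lambda^{-1}+\cdots$ with unit diagonal, and a diagonal $\Xi=O(\lambda^{-1})$, such that
$$T_x=UT-T(\lambda J+\Xi).$$
Their coefficients are differential polynomials in $u$, and $u=[T_1,J]$. If $V_x=[U,V]$, then $A=T^{-1}VT$ satisfies $A_x=[\lambda J+\Xi,A]$. No off-diagonal entry of $A$ can then have a non-zero leading coefficient, so $A$ is diagonal and constant. The flows of the hierarchy are thus
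$$u_t=V_{+,x}-[U,V_+]=[J,\res V],\qquad V=T\Theta T^{-1},$$
where $\Theta=\diag(\theta_1(\lambda),\dots,\theta_m(\lambda))$ is a polynomial whose coefficients are the integration constants. The corresponding symmetry constraint is
\begin{equation}\label{con}
[J,\res V]=\Big[J,\sum_{j=1}^NR_j\Big].
\end{equation}
We assume only that the polynomials $\theta_a$ are pairwise different, and we set
$$r_{ab}=\deg(\theta_a-\theta_b),\qquad D=mN+\sum_{a<b}r_{ab}.$$
The orders $r_{ab}$ need not be equal. The constraint of order $n$ in ref.\upcite{LM} is the case $J=\diag(-1,1)$, $\Theta=\lambda^{n-1}J$, with the constant $\beta_0$ absorbed into $\psi_j$.

Number the $\theta_a$ lexicographically by their coefficients, starting from the highest power. Then
\begin{equation}\label{ord}
r_{ac}=\max(r_{ab},r_{bc})\qquad(a<b<c).
\end{equation}
The matrix $V_+$ lies in the finite-dimensional coadjoint orbit
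$$\mathcal O=\{(g\Theta g^{-1})_+:\ g\in\mathcal G\}.$$
Note that $(gAg^{-1})_+$ depends only on $A_+$. Let $\mathcal X$ be the space of strictly upper triangular polynomial matrices $X$ with $\deg X_{ab}<r_{ab}$. For $X\in\mathcal X$ and a lower unitriangular matrix $Z$ of the form below, we introduce
\begin{equation}\label{can}
\begin{gathered}
S=\big(Z(\Theta+X)Z^{-1}\big)_+,\\
Z_{ba}=\sum_{k=1}^{r_{ab}}p_{ab,k}\lambda^{-k},\qquad q_{ab,k}=\res\lambda^{-k}(XZ^{-1})_{ab}\qquad(a<b,\ 1\le k\le r_{ab}).
\end{gathered}
\end{equation}
For fixed $Z$ the map $X\mapsto q$ is linear and unitriangular, so $X$ and $S$ are polynomials in $(q,p)$. These are global canonical variables on $\mathcal O$, for the following reasons.

i) \emph{The map \eqref{can} is onto $\mathcal O$.} Given $X$, the recursion
$$(\theta_c-\theta_a)B_{ac}=\sum_{a<b\le c}X_{ab}B_{bc}$$
defines an upper unitriangular $B\in\mathcal G$ with $B\Theta B^{-1}=\Theta+X$, by \eqref{ord}. Hence $S\in\mathcal O$.

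Conversely, factor $g=CB$ in $\mathcal G$, with $C$ lower unitriangular and $B$ upper triangular. By \eqref{ord}, $(B\Theta B^{-1})_+=\Theta+([B,\Theta]B^{-1})_+$ lies in $\Theta+\mathcal X$. Working down each column, we bring $C$ to the form $Z$ by right multiplication with elementary matrices
$$I+\xi E_{ba},\qquad b>a,\quad \xi=O(\lambda^{-r_{ab}-1}).$$
Up to signs, conjugation by such a matrix adds to $\Theta+X$ the terms $\xi(\theta_a-\theta_b)$ and $\xi^2X_{ab}$ in position $(b,a)$, the term $\xi X_{ac}$ in position $(b,c)$, and the term $\xi X_{cb}$ in position $(c,a)$. By \eqref{ord} all of them are $O(\lambda^{-1})$, except the third for $c>b$ and the fourth for $c<a$. The degrees of these are less than $r_{bc}$ and $r_{ca}$ respectively. So the polynomial part stays in $\Theta+\mathcal X$, as required.

ii) \emph{It is one-to-one.} If $(Z,X)$ and $(\tilde Z,\tilde X)$ give the same $S$, then $C=\tilde Z^{-1}Z$ satisfies $C(\Theta+X)-(\Theta+\tilde X)C=O(\lambda^{-1})$. For $b>a$ this reads
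$$C_{ba}(\theta_a-\theta_b)+\sum_{c<a}C_{bc}X_{ca}-\sum_{c>b}\tilde X_{bc}C_{ca}=O(\lambda^{-1}).$$
Descending induction on $b-a$, with \eqref{ord}, gives $C_{ba}=O(\lambda^{-r_{ab}-1})$. Ascending induction in $Z=\tilde ZC$ then gives $C_{ba}=Z_{ba}-\tilde Z_{ba}=0$.

iii) \emph{It is canonical.} The orbit carries the symplectic form $-d\langle\Theta,g^{-1}dg\rangle$. With this sign the function $\langle A,S\rangle$, where $A=O(\lambda^{-1})$, generates $\dot S=-[A,S]_+$. For $g=ZB$ with $B$ upper unitriangular as in i), triangularity gives
$$\langle\Theta,g^{-1}dg\rangle=\langle XZ^{-1},dZ\rangle=\sum q_{ab,k}\,dp_{ab,k}.$$
The form is therefore $\sum dp\wedge dq$.

The phase space is now $M=\mathcal O\times\C^{2mN}\cong\C^{2D}$, with coordinates $Q=(\phi,q)$ and momenta $P=(\psi,p)$. On $M$ we define
\begin{equation}\label{lax}
L(\lambda)=S(\lambda)+\sum_{j=1}^N\frac{R_j}{\lambda-\lambda_j}.
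\end{equation}
If $S=(g\Theta g^{-1})_+$, then $g^{-1}Lg=\Theta+O(\lambda^{-1})$. Since $1/(\theta_a-\theta_b)=O(1)$, the off-diagonal remainder can be removed order by order. This yields
\begin{equation}\label{dia}
L=\hat TY\hat T^{-1},\qquad Y=\diag(y_1,\dots,y_m),\qquad y_a=\theta_a+O(\lambda^{-1}),
\end{equation}
with a unique $\hat T\in\mathcal G$ having unit diagonal. The coefficients of $\hat T$ and $Y$ are polynomials on $M$. The series converge for large $|\lambda|$, because they are algebraic in $\lambda$.

For a diagonal polynomial matrix $h(\lambda)$ we put
\begin{equation}\label{ham}
H_h=\res\sum_ah_ay_a,\qquad H=H_{\lambda J}.
\end{equation}
Then $dH_h=\langle W,dL\rangle$ with $W=\hat Th\hat T^{-1}$. Hamilton's equations $\dot Q=\p H_h/\p P$, $\dot P=-\p H_h/\p Q$ become
\begin{equation}\label{flow}
\dot S=-[W_-,S]_+,\qquad \dot\phi_j=W_+(\lambda_j)\phi_j,\qquad \dot\psi_j=-W_+(\lambda_j)^T\psi_j.
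\end{equation}
The next section identifies the flow of $H$ with the constrained system.

As an example, take $J=\diag(-1,1)$, $\Theta=\lambda^{n-1}J$, $u_{12}=v$ and $u_{21}=w$. Write $(TJT^{-1})_{12}=\sum b_k\lambda^{-k}$. The series $Z_{21}$ is a truncation of $T_{21}/T_{11}$, which obeys a Riccati equation. Hence, for even and odd $n$ alike, the $n-1$ new canonical pairs are
$$q_k=b_{n-k},\qquad p_1=-\frac w2,\qquad p_{k+1}=\frac12\Big(p_{k,x}+v\sum_{i+l=k}p_ip_l\Big).$$
For instance $p_2=-w_x/4$ and $p_3=(vw^2-w_{xx})/8$.

\section{Lax representations and $r$-matrices}

The last two equations of \eqref{flow} give $\dot L_-=[W_+,L]_-$. Since $[W,L]=0$, the first equation is $\dot L_+=[W_+,L]_+$. Thus \eqref{flow} has the Lax representation
\begin{equation}\label{laxeq}
\dot L=[W_+,L].
\end{equation}
For $h=\lambda J$ we have $W_+=\lambda J+[\hat T_1,J]$.

Suppose that $(u,\phi,\psi)$ solves \eqref{sp}, and put $S=V_+$ in \eqref{lax}. Then
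\begin{equation}\label{def}
L_x-[U,L]=[J,\res V]-\Big[J,\sum_jR_j\Big].
\end{equation}
Under the constraint \eqref{con} the right side vanishes. So $T^{-1}LT$ is diagonal and $\hat T=T$. Consequently $W_+=U$ for $h=\lambda J$, and we have a trajectory of $H$.

Conversely, take a trajectory of $H$ and define $u=[\hat T_1,J]$. Then \eqref{sp} holds and $L_x=[U,L]$, so that $T^{-1}LT$ is diagonal. The element $\hat T^{-1}T$ of $\mathcal G$ conjugates one diagonal matrix with distinct entries into another, and must be diagonal. Hence $T=\hat T$ and $S=V_+$, and \eqref{def} gives the constraint.

The other Hamiltonians produce the time flows. Along \eqref{flow}, the matrix $\hat T^{-1}W_+\hat T-\hat T^{-1}\dot{\hat T}$ commutes with $Y$. Therefore
\begin{equation}\label{gauge}
\hat T^{-1}W_+\hat T-\hat T^{-1}\dot{\hat T}\quad\text{is diagonal and equals }h+O(\lambda^{-1}).
\end{equation}
The off-diagonal coefficient of $\lambda^{-1}$ gives $\dot u=[J,\res W]$, which is the member of the hierarchy belonging to $h$.

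To find the $r$-matrix, let $A$ be a constant matrix. The function $\tr AL(\zeta)$ generates
$$\dot S=-\Big[\frac A{\lambda-\zeta},S\Big]_+,\qquad \dot R_j=\frac{[A,R_j]}{\zeta-\lambda_j}.$$
These add up to $\dot L(\lambda)=[A,L(\zeta)-L(\lambda)]/(\lambda-\zeta)$. With the bracket normalized by $\{P_i,Q_k\}=\delta_{ik}$, and with $\Pi$ the permutation of $\C^m\otimes\C^m$, this says
\begin{equation}\label{rm}
\{L(\lambda)\otimes I,\ I\otimes L(\zeta)\}=\Big[\frac{\Pi}{\lambda-\zeta},\ L(\lambda)\otimes I+I\otimes L(\zeta)\Big].
\end{equation}
We summarize the last two sections.

\begin{theorem}
In the variables \eqref{can}, the constrained system \eqref{sp}, \eqref{con} is equivalent to the polynomial Hamiltonian system on $\C^{2D}$ with the Hamiltonian $H$ of \eqref{ham}. It has the Lax representation $L_x=[U,L]$ and the $r$-matrix structure \eqref{rm}.
\end{theorem}

\section{Integrals of motion and Liouville integrability}

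Put
$$K(\lambda)=\prod_j(\lambda-\lambda_j),\qquad F_0=K(\lambda)\prod_a(y-\theta_a),\qquad k_a=N+\sum_{b\ne a}r_{ab},$$
and introduce the vector space
$$\B=\{f\in\C[\lambda,y]:\ \deg_yf<m,\quad \deg f(\lambda,\theta_a(\lambda))<k_a\ \text{ for all }a\}.$$
The residues of $L$ have rank at most one, so
\begin{equation}\label{F}
K(\lambda)\det(y-L(\lambda))=F_0+f=:F_f
\end{equation}
is a polynomial. Setting $y=\theta_a$ and using \eqref{dia}, we find $f\in\B$. This defines a polynomial map $\pi:M\to\B$. By \eqref{laxeq}, it is constant along all the flows \eqref{flow}.

i) \emph{The number of integrals.} Let $\B'$ be the space built from $\theta_1,\dots,\theta_{m-1}$. The restriction $f\mapsto f(\lambda,\theta_m)$ has kernel $(y-\theta_m)\B'$ and takes values in a space of dimension $k_m$. By induction, $\dim\B\le D$.

On the other hand, $f\mapsto(f(\lambda,\theta_a))_a$ embeds the polynomials with $\deg_yf<m$ into $\C[\lambda]^m$. The codimension is the degree $\sum_{a<b}r_{ab}$ of the Vandermonde determinant. Hence $\dim\B\ge\sum_ak_a-\sum_{a<b}r_{ab}=D$. We conclude that
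\begin{equation}\label{onto}
\dim\B=D,\ \text{ and }f(\lambda,\theta_m)\text{ runs over all polynomials of degree}<k_m.
\end{equation}

ii) \emph{The spectral curves.} Let $\Gamma_f\subset\C^2$ be the curve $F_f=0$. For every $f\in\B$ we have
\begin{equation}\label{pf}
\frac{F_f}{F_0}=1+\sum_a\frac{\rho_a(\lambda)}{y-\theta_a},\qquad \rho_a=\frac{f(\lambda,\theta_a)}{\p_yF_0(\lambda,\theta_a)}=O(\lambda^{-1}).
\end{equation}
By the implicit function theorem, $\Gamma_f$ has $m$ branches $y_a=\theta_a-\rho_a(1+O(\lambda^{-1}))$ at $\lambda=\infty$, whose coefficients are polynomials in $f$. We close them by points $\infty_a$. Since $y^{-m}F_f=K(\lambda)+O(y^{-1})$, the only other ends are $N$ branches
$$\lambda=\lambda_j+\mu_jy^{-1}+O(y^{-2}),\qquad y\to\infty,$$
which we close by points $o_j$. The resulting compact curves $\bar\Gamma_f$ form a proper family over $\B$, which is smooth along the $N+m$ added points.

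The functions
\begin{equation}\label{mass}
\mu_j,\qquad \nu_a=\res y_a=-\res\rho_a
\end{equation}
are linear on $\B$ and satisfy $\sum\mu_j=\sum\nu_a$. On $M$ we have $\mu_j=\psi_j^T\phi_j$, which generates opposite rescalings of $\phi_j$ and $\psi_j$. The $\nu_a$ generate the action of the constant diagonal matrices. We call \eqref{mass} the \emph{torus integrals}.

Each $H_h$ is a polynomial on $\B$. For $e\in\B$,
\begin{equation}\label{dH}
dH_h(e)=-\sum_a\res\frac{h_a\,e(\lambda,y_a)}{\p_yF_f(\lambda,y_a)},
\end{equation}
where the variation of $y_a$ is $O(\lambda^{-1})$. If \eqref{dH} vanishes for all $h$, then $e(\lambda,y_a)=0$ for all $a$, so $e=0$. Thus the $dH_h$ exhaust the cotangent space of $\B$ at every point. As their flows preserve $\pi$, the $D$ components of $\pi$ are in involution.

iii) \emph{The elementary case.} By this we mean that $N=1$ and all $r_{ab}=0$. Here $\mathcal O$ is a point, and the integrals are the $D=m$ independent products $\nu_a=\phi_{1a}\psi_{1a}$. Second-order perturbation of the eigenvalues gives
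\begin{equation}\label{elem}
H=\lambda_1\sum_aJ_a\nu_a+\sum_{a<b}\kappa_{ab}\nu_a\nu_b,\qquad \kappa_{ab}=\frac{J_a-J_b}{\theta_a-\theta_b},\quad\kappa_{aa}=0.
\end{equation}
This case is excluded in iv) and v) below.

iv) \emph{The discriminant.} For any $a,b,c$ we have $r_{bc}\le\max(r_{ab},r_{ac})$, so now all $k_a\ge2$. Hence $\B$ contains $1$, $\lambda$ and $y-\theta_1$, and the last two are global coordinates on $\C^2$. The pairs $(f,z)$ with $F_f(z)=0$ and $dF_f(z)=0$ therefore form an affine bundle over $\C^2$. Its image in $\B$ is the set $\Delta$ of singular curves, which is thus irreducible. It is closed, and the family is locally trivial over $\B\setminus\Delta$, by ii).

By Sard's theorem applied to the gradient, $F_f$ has only non-degenerate critical points for generic $f$. The critical value at such a point $z$ is a function of $f$ with differential $e\mapsto e(z)$. Distinct points give distinct differentials, so the critical values are generically distinct.

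The fibres of $F_f:\C^2\to\C$ are the curves $\Gamma_{f-t}$, and this fibration is locally trivial at infinity by ii). By Lefschetz theory\upcite{AGV,Lam}, $\C^2$ is obtained up to homotopy from a smooth fibre by attaching 2-cells along the vanishing cycles. Therefore
\begin{equation}\label{van}
\Gamma_f\text{ is connected, and the vanishing cycles span }H_1(\Gamma_f)\qquad(f\notin\Delta).
\end{equation}
This homology is not zero, so $\Delta$ is an irreducible hypersurface, and its generic point is a curve with one node.

v) \emph{Functional independence.} We use the standard reconstruction of a Lax matrix from a line bundle\upcite{Kri77,Beau}. Let $f\notin\Delta$ have all $\mu_j\ne0$. Choose a line bundle $\mathcal L$ on $\bar\Gamma_f$ such that $\mathcal L(-\sum\infty_a)$ has no cohomology. A generic bundle of the appropriate degree will do. The direct image of $\mathcal L$ under $\lambda$ is then trivial of rank $m$. It has a basis of sections $\chi=(\chi_1,\dots,\chi_m)^T$ with $\chi_a(\infty_b)=\delta_{ab}$ in local trivializations.

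Define the rational matrix $L$ by $y\chi=L(\lambda)\chi$. Its finite poles are the $\lambda_j$. They are simple with residues of rank one, because $y$ has one simple pole over $\lambda_j$, at a point where $\lambda$ is unramified. Near $\lambda=\infty$, the values of $\chi$ on the $m$ branches form a matrix in $\mathcal G$ which conjugates $\diag(y_a)$ into $L$. Hence $L_+\in\mathcal O$, and $L$ comes from a point of $\pi^{-1}(f)$. The image of $\pi$ is thus dense, and $\pi$ has rank $D$ almost everywhere. This proves the following.

\begin{theorem}
The $D$ components of $\pi$ are functionally independent polynomial integrals in involution. Every constrained system \eqref{sp}, \eqref{con} is Liouville integrable, and so are all the time flows \eqref{flow}.
\end{theorem}

\section{Action variables and non-degeneracy}

In the elementary case the $\nu_a$ are the actions, and the Hessian of \eqref{elem} is the constant matrix $(\kappa_{ab})$. We exclude this case until the statement of Theorem 3.

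For $f\notin\Delta$ let $\mathcal H=H_1(\Gamma_f,\C)$. Transporting $\sigma\in\mathcal H$ to the nearby curves, we define the period
$$I_\sigma=\oint_\sigma y\,d\lambda,\qquad dI_\sigma(e)=\oint_\sigma\omega_e,\qquad \omega_e=-\frac{e\,d\lambda}{\p_yF_f}.$$
The form $\omega_e$ is holomorphic on $\Gamma_f$. By the expansions in Section 4, it has at most simple poles at the added points. If all its periods vanish, then $\omega_e=0$ and so $e=0$. Hence the $dI_\sigma$ exhaust the cotangent space of $\B$.

Any $D$ periods which form local coordinates will be called a \emph{period chart}. The loops around the added points span the kernel $\mathcal H_0$ of the intersection form. Their periods are $2\pi i\mu_j$ and $-2\pi i\nu_a$.

\medskip
i) \emph{The actions are periods.} This is classical in many cases\upcite{AHH}, and we give a direct proof which includes the torus directions. Let $f\notin\Delta$ have all $\mu_j\neq0$. Suppose that the flow of a function $G$, holomorphic near $f$, returns a point of $\pi^{-1}(f)$ to itself at time 1. Choose $h$ with $dH_h=dG$ at $f$, so that the trajectory obeys \eqref{flow}.

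Let $\Phi(\lambda)$ be the value at time 1 of the solution of $\dot\Phi=W_+\Phi$ that starts at $I$. It is entire and invertible, and it commutes with $L$. Its eigenvalue on the eigenlines of $L$ is a holomorphic function $\varkappa$ without zeros on $\bar\Gamma_f\setminus\{\infty_1,\dots,\infty_m\}$. From \eqref{gauge} we get $\varkappa=e^{h_a}(1+O(\lambda^{-1}))$ at $\infty_a$. At $o_j$ the eigenline is spanned by $\phi_j$, which returns to itself, so $\varkappa(o_j)=1$.

Near each added point $z$ choose the branch of $\log\varkappa$ which is $h_a+O(\lambda^{-1})$ or $O(y^{-1})$, as the case may be. Choose also a cut-off function $c_z$, equal to 1 near $z$. The form
$$\beta=d\log\varkappa-\sum_zd(c_z\log\varkappa)$$
is the logarithmic differential of a function equal to 1 outside a compact part of $\Gamma_f$. So $\beta/2\pi i$ is Poincar\'e dual to an integral cycle $\sigma$. Since $d\log\varkappa\wedge\omega_e=0$, Stokes' theorem and \eqref{dH} give
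$$\oint_\sigma\omega_e=\frac1{2\pi i}\int\beta\wedge\omega_e=\pm\sum_z\operatorname{Res}_z(\omega_e\log\varkappa)=\mp\,dH_h(e).$$
After fixing the sign of $\sigma$, we have $dG=dI_\sigma$ at $f$.

Suppose this happens for all $f$ in an open subset of $\B$, or of a real form of $\B$. There are only countably many integral cycles, so Baire's theorem and analyticity give $G=I_\sigma+\text{const}$. Thus, up to additive constants and constant factors, the action variables of a family of Liouville tori form a period chart near its generic torus.

We call a polynomial $G$ on $\B$ \emph{non-degenerate} if its Hessian determinant in \emph{every} period chart is not identically zero. This implies Kolmogorov's condition almost everywhere on each family of Liouville tori.

\medskip
ii) \emph{The monodromy.} We use the argument behind Deligne's density criterion\upcite{Del}, applied to the homology of the affine curve. Let $\mathcal A\subset GL(\mathcal H)$ be the Zariski closure of the monodromy group of $\B\setminus\Delta$. Since $\Delta$ is irreducible, the monodromy group is generated by the Picard--Lefschetz transvections $\sigma\mapsto\sigma\pm(\sigma\cdot\gamma)\gamma$, and the vanishing cycles $\gamma$ form one orbit up to sign\upcite{AGV,Lam}. Being generated by one-parameter groups, $\mathcal A$ is connected.

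The $\mathcal A$-orbit $\Omega$ of a vanishing cycle is therefore irreducible, and it spans $\mathcal H$ by \eqref{van}. The Lie algebra of $\mathcal A$ contains the maps $\sigma\mapsto(\sigma\cdot\gamma)\gamma$ for all $\gamma\in\Omega$. If $\sigma\notin\mathcal H_0$, then $\sigma\cdot\gamma\ne0$ on a dense subset of $\Omega$, and this subset still spans $\mathcal H$. Hence
\begin{equation}\label{sub}
\text{for }\sigma\notin\mathcal H_0,\text{ the map }\mathcal A\to\mathcal H,\ g\mapsto g\sigma,\text{ is a submersion.}
\end{equation}

\medskip
iii) \emph{The Hessians of the periods.} Let $\varrho$ be the largest rank of the Hessian of a period with respect to a period chart. Write $\nabla^2$ for the second derivative in linear coordinates on $\B$. Subtracting a linear combination of the cycles of the chart, we can replace any cycle by a cycle $\eta$ with $dI_\eta=0$ at the given point. The Hessian is then $\nabla^2I_\eta$. The pairs $(f,\eta)$ with $dI_\eta(f)=0$ form a vector bundle over the connected manifold $\B\setminus\Delta$. So the rank $\varrho$ is attained over a dense open set of points $f$.

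Call the constraint \emph{homogeneous} if $N=1$ and all the differences $\theta_a-\theta_b$ are constant multiples of one power $(\lambda-\lambda_1)^r$, $r\ge1$. We claim that
\begin{equation}\label{rank}
\varrho\ge D-1\ \text{ in the homogeneous case,}\qquad \varrho=D\ \text{ otherwise.}
\end{equation}

The numbering \eqref{ord} plays no role here. If $N=1$, we renumber so that $r_{12}\ge1$ and so that, in the non-homogeneous case, $\theta_1-\theta_2$ is not a multiple of a power of $\lambda-\lambda_1$. This is possible because three non-zero monomials can sum to zero only if their degrees are equal. We now adjoin $\theta_2,\dots,\theta_m$ one at a time. None of the systems so obtained is elementary, and at each step $k:=k_m\ge2$. Primes will refer to the system without $\theta_m$.

Take $f'\in\B'$ such that $\Gamma'$ is smooth and connected and $F'_{f'}(\lambda,\theta_m)$ has simple zeros $\zeta_1,\dots,\zeta_k$. This polynomial has degree $k$ by \eqref{pf}, and a constant can be added to $f'$, so such $f'$ are dense. We identify $\B'$ with $(y-\theta_m)\B'\subset\B$. The curve of $f'$ in $\B$ is then the union of $\Gamma'$ and the graph $y=\theta_m$. They meet in $k$ nodes $z_s=(\zeta_s,\theta_m(\zeta_s))$.

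For $f$ near $f'$, let $\tau_s(f)$ be the critical value of $F_f$ near $z_s$. These functions vanish on $\B'$. Their differentials $e\mapsto e(z_s)$ are independent by \eqref{onto}. By the Morse lemma with parameters, the period $I_s$ over the cycle vanishing at $z_s$ equals $\tau_s$ times a holomorphic function without zeros.

Take a period chart $I'$ of $\B'$, with cycles avoiding the nodes. Its periods extend holomorphically to a neighbourhood of $f'$ in $\B$. Then $(I',I_1,\dots,I_k)$ are coordinates near $f'$, and they form a period chart wherever all $I_s\ne0$.

Let $\beta_s$ be a path which runs on $\Gamma'$ from a fixed point to $z_s$, and then on the graph to a second fixed point. Choose a cycle $\sigma'$ on $\Gamma'$ avoiding the nodes, and numbers
$$\alpha_1,\dots,\alpha_k\ne0,\qquad \alpha_1+\cdots+\alpha_k=0.$$
Then $\sigma=\sigma'+\sum\alpha_s\beta_s$ is a cycle on the nodal curve, and it extends to a multivalued cycle on the nearby smooth curves. The Picard--Lefschetz formula gives
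\begin{equation}\label{log}
I_\sigma=\sum_s\epsilon_sI_s\log I_s+A(I',I_1,\dots,I_k),\qquad \epsilon_s=\pm\frac{\alpha_s}{2\pi i}.
\end{equation}
Here $A$ is single-valued and bounded, hence holomorphic. Its restriction $A_0$ to $\B'$ is the integral of $y\,d\lambda$ over $\sigma$ on the nodal curve. As in refs.\upcite{Kno,Zung}, the logarithms dominate: the Hessian of \eqref{log} is $\diag(0,\dots,0,\epsilon_1/I_1,\dots,\epsilon_k/I_k)$ plus a holomorphic matrix. Letting the $I_s$ tend to zero, we obtain
\begin{equation}\label{step}
\varrho\ge k+\operatorname{rank}\frac{\p^2A_0}{\p I'\,\p I'}.
\end{equation}

If $m\ge3$, choose $f'$, $I'$ and $\sigma'$ so that the rank $\varrho'$ is attained, and take the $\alpha_s$ small. Then $\varrho\ge k+\varrho'$. Since $D=D'+k$, it remains to treat $m=2$.

For $m=2$ the curve $\Gamma'$ is the graph $y=\theta_1+\sum\mu_j/(\lambda-\lambda_j)$, and we take $I'=(\mu_1,\dots,\mu_N)$ and $\sigma'=0$. The $\zeta_s$ are the zeros of
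$$\varphi(\lambda)=\theta_1-\theta_2+\sum_j\frac{\mu_j}{\lambda-\lambda_j},$$
and $A_0=\sum_s\alpha_s\int^{\zeta_s}\varphi\,d\lambda$. Hence $\p A_0/\p\mu_j=\sum_s\alpha_s\log(\zeta_s-\lambda_j)$. Writing $\varphi_\lambda=d\varphi/d\lambda$, we find
\begin{equation}\label{cau}
\frac{\p^2A_0}{\p\mu_j\,\p\mu_l}=-\sum_{s=1}^k\frac{\alpha_s}{\varphi_\lambda(\zeta_s)(\zeta_s-\lambda_j)(\zeta_s-\lambda_l)}.
\end{equation}

Let $N\ge2$. Take non-zero $\alpha_1,\dots,\alpha_N$ with zero sum, and set the remaining $\alpha_s$ equal to zero. The determinant of \eqref{cau} is then $\prod_{s\le N}(-\alpha_s/\varphi_\lambda(\zeta_s))$ times the square of a Cauchy determinant, and is not zero. A small change makes all $\alpha_s\neq0$. So \eqref{step} gives $\varrho=k+N=D$.

Let $N=1$. Then \eqref{step} gives at least $\varrho\ge k=D-1$. Translate $\lambda$ so that $\lambda_1=0$, and put $\Lambda=\lambda(\theta_1-\theta_2)$, a polynomial of degree $k$. We have $\Lambda(\zeta_s)=-\mu_1$ and $\zeta_s^2\varphi_\lambda(\zeta_s)=\zeta_s\Lambda_\lambda(\zeta_s)$. If \eqref{cau} vanishes for all admissible $\alpha$, then the last number does not depend on $s$. In that event the polynomial $\lambda\Lambda_\lambda-k\Lambda$, of degree less than $k$, takes one value at $k$ points. It vanishes at $0$, so it is zero and $\Lambda$ is a monomial. By our numbering this occurs only in the homogeneous case. The claim \eqref{rank} is proved.

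\medskip
iv) \emph{The Hessian of a Hamiltonian.} Let $G$ be a polynomial on $\B$ which is not a polynomial in the torus integrals. Suppose that its Hessian determinant vanishes identically in the period chart given by cycles $\sigma_1,\dots,\sigma_D$. For $f$ in this chart, let $\sigma(f)$ be the unique cycle in their span with $dI_{\sigma(f)}=dG$ at $f$. Since $I_{\sigma(f)}$ is linear in the chart, the Hessian of $G$ at $f$ is the bilinear form
$$\mathcal Q=\nabla^2\big(G-I_{\sigma(f)}\big),$$
where the cycle is held fixed during differentiation.

For $g\in GL(\mathcal H)$, form the same expression with the cycles $g\sigma_1,\dots,g\sigma_D$. Multiply its determinant by the $D$-th power of the Jacobian of their periods. By Cramer's rule the product $\mathcal E(f,g)$ is polynomial in $g$ and holomorphic in $f$. We have $\mathcal E(f,I)\equiv0$. Since $G$ is single-valued, analytic continuation along loops gives $\mathcal E(f,g)\equiv0$ for all $g$ in the monodromy group, and hence for all $g\in\mathcal A$.

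Choose $f$ generic in the chart. Then $dG$ is not a combination of the $d\mu_j$ and $d\nu_a$, so $\sigma(f)\notin\mathcal H_0$. Also there is a cycle $\eta$ with $dI_\eta=0$ at $f$ such that $\mathcal C=\nabla^2I_\eta$ has rank $\varrho$.

By \eqref{sub}, for small $t$ we can write $\sigma(f)+t\eta=g\sigma(f)$ with $g\in\mathcal A$ near the identity. The cycles $g\sigma_1,\dots,g\sigma_D$ still give a period chart. The cycle $\sigma(f)+t\eta$ lies in their span, and its period has differential $dG$ at $f$. So $\mathcal E(f,g)=0$ means that
\begin{equation}\label{pen}
\det(\mathcal Q-t\,\mathcal C)=0
\end{equation}
for small $t$, and therefore for all $t$. In the non-homogeneous case the coefficient of $t^D$ is non-zero by \eqref{rank}, which is a contradiction.

In the homogeneous case, translate $\lambda$ by $\lambda_1$ and $y$ by $\theta_1$. This does not change the periods, and it makes $K=\lambda$ and $\theta_a=c_a\lambda^r$. The space $\B$ then has the basis $\lambda^ny^l$ with $n+rl\le(m-1)r$. The scaling $(\lambda,y)\mapsto(t\lambda,t^ry)$ acts on $\B$. It gives the coefficient of $\lambda^ny^l$ the weight $1+mr-n-rl\ge r+1$, and every period the weight $r+1$. The linear functions of weight exactly $r+1$ are the combinations of $\nu_1,\dots,\nu_m$, by \eqref{pf}.

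Let $E$ be the generator of this scaling, divided by $r+1$. Then $EI_\sigma=I_\sigma$ for every $\sigma$, so $E$ is the Euler vector field of every period chart. It follows that
$$\mathcal C(E,\cdot)=0,\qquad \mathcal Q(E,E)=E^2G-EG.$$
By \eqref{rank}, the kernel of $\mathcal C$ is spanned by $E$. The coefficient of $t^{D-1}$ in \eqref{pen} is therefore a non-zero multiple of $\mathcal Q(E,E)$, and so $E^2G=EG$ identically. Hence $G$ is a constant plus a polynomial of weight $r+1$. Such a polynomial is linear in the $\nu_a$, and we again have a contradiction. Thus $G$ is non-degenerate.

Conversely, the torus integrals span a space of dimension at most $N+m-1$, and
$$D-(N+m-1)=(m-1)(N-1)+\sum_{a<b}r_{ab}>0.$$
A basis of this space can be completed to a period chart. In that chart every function of the torus integrals has a singular Hessian.

\medskip
v) \emph{The Hamiltonian of the constrained system.} Number the indices so that $N+r_{12}\ge2$, and put
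$$e=\lambda^{N+r_{12}-2}\prod_{b\ge3}(y-\theta_b)\in\B.$$
On the line $f=te$ we have $y_b=\theta_b$ for $b\ge3$, and
$$y_1=\theta_1-ct\lambda^{-2}+O(\lambda^{-3}),\qquad y_2=\theta_2+ct\lambda^{-2}+O(\lambda^{-3}),$$
where $1/c$ is the leading coefficient of $\theta_1-\theta_2$. All the torus integrals vanish on this line, while $H=c(J_2-J_1)t$ does not. So $H$ is not a function of the torus integrals. Together with iv) and \eqref{elem}, this establishes our main result.

\begin{theorem}
Let $m\ge2$ and $N\ge1$. Let the numbers $J_a$ be distinct, and likewise the numbers $\lambda_j$ and the polynomials $\theta_a$.

{\rm(a)} Suppose that $N\ge2$ or that some $\theta_a-\theta_b$ is not constant. Then a polynomial in the $D$ integrals of motion is non-degenerate if and only if it is not a polynomial in the torus integrals \eqref{mass}. In particular, the constrained system \eqref{sp}, \eqref{con} is non-degenerate.

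{\rm(b)} In the remaining case, the constrained system is non-degenerate if and only if the matrix $(\kappa_{ab})$ of \eqref{elem} is invertible.
\end{theorem}

The determinant in (b) equals $-\kappa_{12}^2$ for $m=2$, $2\kappa_{12}\kappa_{13}\kappa_{23}$ for $m=3$, and $(-1)^{m-1}(m-1)$ for $\Theta=J$. There is thus no exception when $m\le3$, nor when $\Theta=\lambda^{n-1}J$ for any $m$ and $n$. Part (a) also decides the question for every time flow \eqref{flow}.

\medskip
vi) \emph{The focusing real forms.} Let $J$, $\Theta$ and the $\lambda_j$ be real, fix signs $\varepsilon_j=\pm1$, and write $A^\dagger(\lambda)=\overline{A(\bar\lambda)}{}^{\,T}$. Consider the antiholomorphic involution
$$(S,\phi_j,\psi_j)\mapsto(S^\dagger,\ \varepsilon_j\bar\psi_j,\ \varepsilon_j\bar\phi_j).$$
On $\mathcal O$ it is induced by $g\mapsto(g^\dagger)^{-1}$. It takes the symplectic form $\omega$ to $-\bar\omega$ and conjugates the coefficients of $f$. Its fixed set $M_{\mathbb R}$ is therefore a real symplectic manifold of dimension $2D$, with the form $i\omega$. The integrals are real on $M_{\mathbb R}$, and they are independent almost everywhere by Theorem 2. The real flow of $H$ is the constrained system with $U$ replaced by $iU$, which is skew-Hermitian for real $\lambda$.

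On $M_{\mathbb R}$ the matrix $L(\lambda)$ is Hermitian for real $\lambda$, so its norm is bounded by its eigenvalues. Interpolation at finitely many real points then bounds $S$, the $R_j$ and hence the $\phi_j$ in terms of $f$. The orbit $\mathcal O$ of a unipotent group is closed, so $\pi$ is proper on $M_{\mathbb R}$. By the Liouville--Arnold theorem\upcite{Arn}, almost all of $M_{\mathbb R}$ is filled by $D$-dimensional tori. Theorem 3, step i) and the KAM theorem\upcite{Pos} now give the following.

\begin{corollary}
Let $G$ be $H$, or any other real polynomial in the integrals, and suppose that Theorem 3 shows it to be non-degenerate. Then Kolmogorov's condition holds for $G$ on an open subset of $M_{\mathbb R}$ of full measure. Almost every trajectory is dense in a $D$-dimensional torus, so every continuous integral of $G$ is constant on the Liouville tori. For any real analytic $G_1$, the invariant tori of $G+\varepsilon G_1$ fill each compact part of $M_{\mathbb R}$, up to a set whose measure tends to zero with $\varepsilon$.
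\end{corollary}

\section{Conclusion and remarks}

The binary constrained systems of the $m\times m$ AKNS spectral problem are polynomial Liouville integrable systems for all orders and all integration constants with distinct $\theta_a$. Apart from the elementary case, they are always non-degenerate in Kolmogorov's sense. For the focusing real forms, the $D$ integrals are thus not only sufficient for integrability but also exhaustive, and most of the tori persist under small analytic perturbations.

Two facts were responsible for the non-degeneracy. The monodromy reduces the Hessian of any Hamiltonian to the Hessians of the periods themselves, which are an analogue, with the torus directions included, of the Donagi--Markman cubic\upcite{DM}. These Hessians can in turn be evaluated by splitting off one sheet of the spectral curve at a time.

Theorem 3 is a statement about almost all tori, and it does not locate those on which the determinant vanishes. We have not treated isoenergetic non-degeneracy, nor the constraints in which some $\lambda_j$ or some $\theta_a$ coincide. In the latter cases a non-abelian symmetry appears, and the natural problem is to find the exact rank of the frequency map.

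\begin{thebibliography}{99}\small
\bibitem{Cao} C. W. Cao, Sci. China Ser. A 33 (1990) 528.
\bibitem{MS} W. X. Ma and W. Strampp, Phys. Lett. A 185 (1994) 277.
\bibitem{MFO} W. X. Ma, B. Fuchssteiner and W. Oevel, Physica A 233 (1996) 331.
\bibitem{MZ1} W. X. Ma and R. G. Zhou, Chinese Ann. Math. Ser. B 23 (2002) 373.
\bibitem{MZ2} W. X. Ma and Z. X. Zhou, J. Math. Phys. 42 (2001) 4345.
\bibitem{LM} Y. S. Li and W. X. Ma, Binary nonlinearization of AKNS spectral problem under higher-order symmetry constraints, arXiv:solv-int/9808010.
\bibitem{Zeng} Y. B. Zeng, A new method to introduce additional separated variables for high-order binary constrained flows, arXiv:nlin/0001010.
\bibitem{FNR} H. Flaschka, A. C. Newell and T. Ratiu, Physica D 9 (1983) 300.
\bibitem{CS} V. Caudrelier and M. Stoppato, Multiform description of the AKNS hierarchy and classical $r$-matrix, arXiv:2010.07163.
\bibitem{HY} K. Hiroe and D. Yamakawa, Moduli spaces of meromorphic connections and quiver varieties, arXiv:1305.4092.
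\bibitem{Beau} A. Beauville, Acta Math. 164 (1990) 211.
\bibitem{AHH} M. R. Adams, J. Harnad and J. Hurtubise, Commun. Math. Phys. 155 (1993) 385.
\bibitem{Gav} L. Gavrilov, Math. Z. 230 (1999) 487.
\bibitem{Hor} E. Horozov, J. Reine Angew. Math. 408 (1990) 114.
\bibitem{Kno} H. Kn\"orrer, J. Reine Angew. Math. 355 (1985) 67.
\bibitem{Zung} N. T. Zung, Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems, arXiv:0706.1590.
\bibitem{Kri83} I. M. Krichever, Dokl. Akad. Nauk SSSR 270 (1983) 1312.
\bibitem{Bik} R. F. Bikbaev, Math. Notes 59 (1996) 39.
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, Singularities of Differentiable Maps, Vol. II, Birkh\"auser, 1988.
\bibitem{Lam} K. Lamotke, Topology 20 (1981) 15.
\bibitem{Kri77} I. M. Krichever, Funct. Anal. Appl. 11 (1977) 12.
\bibitem{Del} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980) 137, Section 4.4.
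\bibitem{Arn} V. I. Arnold, Mathematical Methods of Classical Mechanics, Springer, 1978.
\bibitem{Pos} J. P\"oschel, Comm. Pure Appl. Math. 35 (1982) 653.
\bibitem{DM} R. Donagi and E. Markman, Cubics, integrable systems, and Calabi--Yau threefolds, Israel Math. Conf. Proc. 9 (1996) 199.
\end{thebibliography}
\end{document}
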